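\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Resolvent asymptotics for non-self-adjoint operators via bicharacteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a non-self-adjoint $h$-pseudodifferential operator with leading symbol $p$. Sj\"ostrand bounded its resolvent within distance $\OO((h\ln\frac1h)^{k/(k+1)})$ of a boundary point of type $k$ of the range of $p$. Under the same hypotheses, in every dimension and throughout that region, we determine the norm of the resolvent up to a factor $1+\OO(h^\delta)$. It is the supremum of the norms of explicit scalar Volterra operators along bicharacteristics. We deduce the best constant in Sj\"ostrand's exponential bound. For $k\ge4$ it comes from a Legendre polynomial and exceeds the one-dimensional constant. We also show that the logarithmic region cannot be enlarged for smooth symbols, while for Gevrey symbols the formula persists in a region larger by a power of $h$.
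\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the size of $(P-z)^{-1}$, as $h\to0$, when $P$ is a non-self-adjoint $h$-pseudodifferential operator and $z$ crosses the boundary of the range of the leading symbol $p$. Outside the closure of the range the resolvent is bounded. Inside, the quasi-modes of Davies \cite{Da} and Zworski \cite{Zw1} typically make it larger than every power of $1/h$.

At a boundary point $z_0$ of finite type $k$, Dencker, Sj\"ostrand and Zworski \cite{DSZ} proved the bound $\OO(h^{-k/(k+1)})$. Sj\"ostrand \cite[Theorem 1.1, case (B)]{Sj} then showed that
\begin{equation}\label{sj}
\|(P-z)^{-1}\|\le \frac{C_0}{h^{\frac k{k+1}}}\exp\Big(\frac{C_0}h|z-z_0|^{\frac{k+1}k}\Big),\qquad |z-z_0|<C_1\Big(h\ln\frac1h\Big)^{\frac k{k+1}},
\end{equation}
for some $C_0$, every $C_1$ and small $h$.

The asymptotic formulas that we know of are essentially one-dimensional. Bordeaux Montrieux \cite{BM} found one in dimension $1$, when $k=2$ and $p^{-1}(z_0)$ is a single point. Arnal and Siegl treated one-dimensional and radial Schr\"odinger operators \cite{AS1} and first order models \cite{AS2}. For $-h^2\Delta+iV$ in higher dimensions, the known bounds $\OO(h^{-2/3})$ at regular values of $V$ are recalled in \cite{ABM}. For Gevrey symbols of order $s$, Xiong \cite{Xi} obtained a spectrum-free disc of radius $h^{1-1/s}/C$ under a non-trapping condition.

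We shall replace (\ref{sj}) by an asymptotic equality, with no additional hypothesis, and show that its range is optimal. The weaker non-trapping condition, case (A) in \cite{Sj}, is not considered here.

\medskip
The general assumptions are those of \cite{Sj}. Let $X$ be $\R^n$, or a compact $n$-dimensional manifold with a smooth positive density.
\begin{itemize}
\item If $X=\R^n$, then $P$ is the $h$-Weyl quantization of a symbol $\sim p+hp_1+\dots$ in $S(m)$. Here $m\ge1$ is an order function, and $S(m)$ is the space of symbols all of whose derivatives are $\OO(m)$. We assume $|p-z_1|\ge m/C$ for some $z_1\in\C$.
\item If $X$ is compact, then $P$ quantizes a symbol $\sim p+hp_1+\dots$ with $p\in S^m_{1,0}$, $p_j\in S^{m-j}_{1,0}$, $m>0$. We assume $|p|\ge\langle\xi\rangle^m/C$ for large $|\xi|$.
\end{itemize}
We write $\Op$ for the quantization. Let $\Sigma$ be the closure of the range of $p$, and $\Sigma_\infty$ the set of limit points of $p$ at infinity. We assume throughout that
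\begin{equation}\label{H}
z_0\in\partial\Sigma\setminus\Sigma_\infty,\qquad \forall\rho\in K:=p^{-1}(z_0),\ \exists j\ge1:\ H_p^j\overline p(\rho)\ne0 .
\end{equation}
This is case (B) of \cite{Sj}. The set $K$ is compact and non-empty. Let $k(\rho)$ be the least $j$ in (\ref{H}), which turns out to be even. Put $k=\max_Kk(\rho)$ and $K_k=\{\rho\in K;\ k(\rho)=k\}$.

Fix a set $Z\ni z_0$ and a smooth function $q(\rho,\zeta)$, defined near $K\times\{z_0\}$, such that
\begin{equation}\label{q}
|q|=1,\qquad \Re\big(q(\rho,\zeta)(p(\rho)-\zeta)\big)\ge0\quad\text{for }\zeta\in Z .
\end{equation}
By Proposition \ref{mult} this is always possible with $Z=\C\setminus\operatorname{int}\Sigma$. If $z_0\in i\R$ and $\Re p\ge0$ near $K$, as in \cite[Theorem 1.2]{Sj}, we may also take $q=1$, $Z=i\R$. For $\zeta\in Z$ and $z\in\C$, define real functions of $\rho$ by
\[
a+ib=q(p-\zeta),\qquad \mu=\Re(q(z-\zeta)),\qquad W=a-\mu=\Re(q(p-z)).
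\]
If $f$ is a real function on an interval $I$, let $\V[f]$ be the forward inverse of $h\partial_t+f$ on $L^2(I)$:
\[
\V[f]\varphi(t)=\frac1h\int_{s\in I,\ s<t}\exp\Big(-\frac1h\int_s^tf\Big)\varphi(s)\,ds .
\]
For a small open neighborhood $\Omega$ of $K$ we put
\begin{equation}\label{N}
\N=\sup\big\{\|\V[W\circ\gamma]\|;\ \gamma:I\to\Omega\cap b^{-1}(0)\text{ is an integral curve of }H_b\big\}.
\end{equation}
This quantity involves only the leading symbol and real trajectories.

\begin{theo}\label{T1}
For every sufficiently small $\Omega$ there is a disc $D$ centered at $z_0$ with the following property. Let $C_1>0$ and $0<\delta<\frac1{2k+2}$. If $h$ is small enough and
\begin{equation}\label{range}
\zeta\in Z\cap D,\qquad |z-\zeta|\le C_1\Big(h\ln\frac1h\Big)^{\frac k{k+1}},
\end{equation}
then $P-z$ is invertible and, uniformly in $z$ and $\zeta$,
\begin{equation}\label{main}
\|(P-z)^{-1}\|=(1+\OO(h^\delta))\,\N+\OO(h^{-1/2}).
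\end{equation}
If $\zeta\in\Sigma$, and in particular if $\zeta=z_0$, the last term can be omitted.
\end{theo}

In the next two theorems $\zeta=z_0$ and $z$ satisfies (\ref{range}). Put $c=H_b^ka/k!$. On $K_k$ we have $c=|H_p^k\overline p|/(2\,k!)$, and the value of $q$ is determined by $p$. Let
\[
A_k(s)=\|(\partial_t+t^k-s)^{-1}\|_{L^2(\R)\to L^2(\R)},\qquad s\in\R .
\]
Thus $A_2$ is the resolvent norm of the complex Airy operator. By \cite{AS2}, and by \cite{BM} when $k=2$,
\begin{equation}\label{Ak}
A_k(s)\sim\sqrt{\pi/k}\;s^{-\frac{k-1}{2k}}\exp\Big(\frac{2k}{k+1}s^{\frac{k+1}k}\Big),\qquad s\to+\infty .
\end{equation}

\begin{theo}\label{T2}
Assume either that $k=2$ and $\Gamma=\{\rho\in\Omega;\ b=H_ba=0\}$, or that $n=1$ and $\Gamma=K_k$. Then, uniformly in $z$,
\[
\|(P-z)^{-1}\|=(1+o(1))\sup_{\rho\in\Gamma}\ (c(\rho)h^k)^{-\frac1{k+1}}A_k\Big(-W(\rho)(c(\rho)h^k)^{-\frac1{k+1}}\Big).
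\]
\end{theo}

In the remaining cases the model $\partial_t+t^k$ can underestimate the resolvent by an arbitrarily large power of $1/h$, because curves that narrowly miss $K$ can dominate in (\ref{N}). Put
\[
\ell(z)=\frac k{k+1}\max_{\rho\in K_k}\frac{\mu(\rho)_+^{(k+1)/k}}{c(\rho)^{1/k}},\qquad B_k=\binom k{k/2}^{2/k}.
\]
We have $B_2=2$, $B_4=\sqrt6$, and $B_k\to4$ as $k\to\infty$.

\begin{theo}\label{T3}
For every $\varepsilon>0$ and small $h$,
\begin{equation}\label{up}
\|(P-z)^{-1}\|\le\frac{C_\varepsilon}{h^{\frac k{k+1}}}\exp\frac{B_k\ell(z)+\varepsilon|z-z_0|^{\frac{k+1}k}}h .
\end{equation}
If $\max_{K_k}\mu\ge0$, then also
\begin{equation}\label{low}
\|(P-z)^{-1}\|\ge\frac1{Ch^{\frac k{k+1}}}\Big(1+\frac{\ell(z)}h\Big)^{-\frac{k-1}{2k+2}}\exp\frac{2\ell(z)}h .
\end{equation}
The constants $C_\varepsilon$ and $C$ do not depend on $C_1$. For every even $k$, both $B_k$ in (\ref{up}) and $2$ in (\ref{low}) are best possible.
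\end{theo}

The constant $C_1$ cannot be allowed to tend to infinity, however slowly.

\begin{theo}\label{T4}
Let $X=\R^n$ and let $C_1(h)\to\infty$ as $h\to0$. There is a closed ball $B\subset\R^{2n}\setminus K$ with the following property. Let $\mathcal F$ be the set of $h$-independent complex $g\in C^\infty(\R^{2n})$ supported in $B$ with $\sup|g|<\min_B|p-z_0|$, with the $C^\infty$ topology. For every $g\in\mathcal F$, the operator $P+\Op(g)$ satisfies our assumptions with the same $z_0,K,k$. For $g$ in a dense $G_\delta$ subset of $\mathcal F$, it has an eigenvalue in the disc
\begin{equation}\label{big}
|z-z_0|<C_1(h)\Big(h\ln\frac1h\Big)^{\frac k{k+1}}
\end{equation}
for arbitrarily small values of $h$.
\end{theo}

With more regularity one can go further.

\begin{theo}\label{T5}
Let $X=\R^n$, $m=1$, $s\ge1$. Assume that the full symbol is $p+hp'$, where $|\nabla^jp|+|\nabla^jp'|\le C^{1+j}j!^s$ for all $j$, uniformly in $h$. If $\delta,\sigma>0$ and $\delta+(s+2)\sigma<\frac1{2k+2}$, then Theorem \ref{T1} holds with $\ln\frac1h$ replaced by $h^{-\sigma}$.
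\end{theo}

We do not claim that the restrictions on $\delta$ and $\sigma$ are optimal.

Here is the idea of the proof of Theorem \ref{T1}. The relevant times are of order $T=h^{1/(k+1)}$, up to logarithms, and the relevant values of $a$ are of order $T^k$. Since $a\ge0$, it varies by only $\OO(\sqrt{ha}+h)$ across a wave packet of width $\sqrt h$. Over a time $T$ this changes $h^{-1}\int a$ by $\OO(\sqrt T)$, so different bicharacteristics decouple. We express this by a differential equation for $u$ viewed from a point moving along a bicharacteristic. Its errors are far larger than $1/\N$ in general. However, they are local in time, so they can be absorbed in the exponent of a positive kernel.

Some ingredients are borrowed. The construction of $q$, Lemma \ref{br} and the inequality (\ref{ft}) follow \cite{DSZ,Sj}. Transport equations for wave packet transforms are a standard tool \cite{Ta}, as is the almost diagonal form of pseudodifferential operators on coherent states; see \cite{CNR} for the Gevrey case. Galkowski, Spence and Wunsch \cite{GSW} used the Volterra operator along trajectories, together with defect measures, to find the optimal constant in self-adjoint non-trapping estimates. A constant closely related to $B_k$ occurs in the short time decay of hypocoercive matrix semi-groups \cite{AAC}. Examples are given in Section \ref{ex}.

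\section{The symbol along bicharacteristics}

We often use that a smooth function $a\ge0$ satisfies $|da|\le C\sqrt a$ locally.

\begin{lemma}\label{br}
Let $q$ be smooth near $\rho\in K$, with $|q|=1$, $q(p-z_0)=a+ib$ and $a\ge0$. Then $db(\rho)\ne0$, the function $a(\exp tH_b(\rho))$ vanishes exactly to order $j=k(\rho)$ at $t=0$, and
\begin{equation}\label{bra}
i^{-j}q(\rho)^{j-1}H_p^j\overline p(\rho)=2H_b^ja(\rho)>0 .
\end{equation}
In particular $k(\rho)$ is even, and $q(\rho)$ is uniquely determined.
\end{lemma}

\begin{proof}
At $\rho$ we have $da=0$, and $dp\ne0$ by (\ref{H}). Hence $i\,db=q\,dp\ne0$, which determines $q(\rho)$ up to sign.

Let $\gamma(t)=\exp tH_b(\rho)$. Let $\widetilde\gamma(t)$ be the integral curve of $H_{b-ia}$ through $\rho$, as a formal power series with complex coefficients. The function $p-z_0$ vanishes on $\widetilde\gamma$. So $\widetilde\gamma$ is the formal integral curve of $H_p$, reparametrized with initial speed $q(\rho)/i$. Consequently $2a(\widetilde\gamma)=(a-ib)(\widetilde\gamma)$ has the leading term $\overline q\,(q/i)^jH_p^j\overline p(\rho)\,t^j/j!$, with $j=k(\rho)$.

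If $a(\gamma)=\OO(t^l)$, then $da(\gamma)=\OO(t^{l/2})$. Comparing the two differential equations gives $\widetilde\gamma-\gamma=\OO(t^{l/2+1})$, and so $a(\widetilde\gamma)=a(\gamma)+\OO(t^{l+1})$. Thus $a(\gamma)$ and $a(\widetilde\gamma)$ have the same leading term. As $a\ge0$, the order $j$ is even and (\ref{bra}) holds. Since $j-1$ is odd, (\ref{bra}) fixes the sign of $q(\rho)$.
\end{proof}

\begin{prop}\label{mult}
There is a function $q$ satisfying (\ref{q}) with $Z=\C\setminus\operatorname{int}\Sigma$.
\end{prop}

\begin{proof}
Take real coordinates $(y_1,y')$ centered at a point of $K$, with $\partial_{y_1}p\ne0$. The Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho} gives
\[
p(y)-\zeta=e(y,\zeta)(y_1+f(y',\zeta)),\qquad e\ne0,\quad f(0,z_0)=0 ,
\]
with $e,f$ smooth. Restrict to $|y_1|\le\varepsilon$, and to $y',\zeta$ in balls so small that $|f|<\varepsilon$.

Suppose that $\pm\Im f(y'_\pm,\zeta)>0$. Then $p-\zeta$ has winding number $\pm1$ on the boundary of the rectangle $[-\varepsilon,\varepsilon]\times[y'_-,y'_+]$, so $\zeta\in\operatorname{int}\Sigma$. Hence $\Im f(\cdot,\zeta)$ does not change sign when $\zeta\in Z$, and one of the functions $\pm i|e|/e$ satisfies (\ref{q}) locally. By Lemma \ref{br}, $\Im f(\cdot,z_0)\not\equiv0$. So the same sign works for all $\zeta\in Z$ near $z_0$.

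These local multipliers agree on $K\times\{z_0\}$, again by Lemma \ref{br}. We add them using a non-negative partition of unity and divide by the modulus.
\end{proof}

Now fix $q$ and $Z$ as in (\ref{q}). There is a neighborhood $\Omega_0$ of $K$ in which, uniformly for $\zeta\in Z$ near $z_0$,
\begin{equation}\label{unif}
|da|\le C\sqrt a,\qquad |db|\ge1/C,\qquad \sum_{j\le k}|H_b^ja|\ge1/C .
\end{equation}
By equivalence of norms on polynomials, $\int_0^L|\sum_{j\le k}c_jt^j|\,dt\ge C^{-1}\sum|c_j|L^{j+1}$. Taylor's formula therefore gives
\begin{equation}\label{ft}
\int_s^ta\circ\gamma\ge(t-s)^{k+1}/C
\end{equation}
for integral curves $\gamma$ of $H_b$ in $\Omega_0$ and small $t-s\ge0$. From now on, ``curve'' means integral curve of $H_b$, and we often omit $\circ\gamma$.

If $\Omega\Subset\Omega_0$ and $D$ are small, so is $\sup_\Omega a$. By (\ref{ft}), all curves in $\Omega$ are then as short as we wish. Cover $K$ by finitely many open sets $O_j\Subset O_j'\Subset T^*X_j$, where the $X_j$ are coordinate patches. We take $\Omega\Subset\bigcup O_j$ so small that every curve in $\Omega$ meeting $O_j$ stays in $O'_j$, and satisfies (\ref{ft}) and $|\gamma(t)-\gamma(s)|\asymp|t-s|$ on its whole interval.

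Fix $\chi\in C_0^\infty(\Omega;[0,1])$, equal to $1$ near $K$. Shrink $D$ so that $|p-z|\ge1/C$ on $\{\chi\ne1\}$ for $z$ near $\overline D$.

Choose $\epsilon>0$ with $\delta+\epsilon<\frac1{2k+2}$, and put
\[
\lambda=\ln\frac1h,\qquad \alpha=|z-\zeta|,\qquad \tau=h^{\frac1{k+1}}\lambda,\qquad r=h^{\frac12-\epsilon}.
\]
Since $k\ge2$, we have in the region (\ref{range})
\begin{equation}\label{small}
h^{\frac1{2k+2}-\epsilon}\lambda^2+\tau+\alpha h^{-1/2}+\alpha^{1/4}=\OO(h^\delta).
\end{equation}

\begin{lemma}\label{ker}
Let $\gamma$ be a curve in $\Omega$, and let $E=C_2(r\sqrt a+r^2)$ with $C_2>0$ fixed. The kernels $G$ of $\V[W]$ and $G_E$ of $\V[W-E]$ satisfy, uniformly,
\[
0\le G\le G_E\le(1+\OO(h^\delta))1_{\{t-s\le\tau\}}G+\OO(h^\infty).
\]
Moreover $G\le h^{-1}e^{C\lambda}$, with $C$ independent of $C_2$.
\end{lemma}

\begin{proof}
Put $y=h^{-1}\int_s^ta$. By (\ref{ft}), $t-s\le C(hy)^{1/(k+1)}$. The inequalities of Young and Cauchy--Schwarz give
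\[
\frac1h\int_s^t|\mu|\le C\lambda^{\frac k{k+1}}y^{\frac1{k+1}}\le\frac y4+C'\lambda,\qquad
\frac1h\int_s^tE\le Ch^{\frac1{2k+2}-\epsilon}(1+y).
\]
The first estimate gives the bound on $G$. If $y\le\lambda^2$, then $t-s\le\tau$ for small $h$, and $G_E/G=1+\OO(h^\delta)$. If $y>\lambda^2$, then $G_E\le h^{-1}e^{-\lambda^2/2}=\OO(h^\infty)$.
\end{proof}

In particular $\N$ is polynomially bounded in $1/h$. We fix $N$ so large that $\kappa=h^N$ satisfies
\begin{equation}\label{kappa}
\kappa\,(1+\N)\le h^{n+2}.
\end{equation}

\section{Evolution equations in a moving frame}

For $Y=(y_0,\eta_0)\in\R^{2n}$ let $\phi_Y(y)=\pi^{-n/4}e^{i\eta_0\cdot(y-y_0)-|y-y_0|^2/2}$. Recall that $v=(2\pi)^{-n}\int(v|\phi_Y)\phi_Y\,dY$. Choose an integer $M\ge n+1$ with $\epsilon(M-2)\ge N$. Let $\omega$ be the positive multiple of $\langle Y\rangle^{-M}$ with $\int\omega^2=1$, and put
\[
\|v\|_{*,l}^2=(2\pi)^{-n}\int\langle Y\rangle^{2l}\omega(Y)^2|(v|\phi_Y)|^2\,dY,\qquad \|v\|_*=\|v\|_{*,0}.
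\]
The reproducing formula gives $|(v|\phi_0)|\le C\|v\|_*$.

Let $\Op_1$ denote the Weyl quantization with $h=1$. In modulus, $(\Op_1(f)\phi_{Y'}|\phi_Y)$ is a constant times the Fourier transform of
\begin{equation}\label{gab}
Y''\mapsto f\big(\tfrac{Y+Y'}2+Y''\big)e^{-|Y''|^2}
\end{equation}
at a frequency of length $|Y-Y'|$. If $f\in S(\langle Y\rangle^l)$, it is therefore $\OO(\langle Y'\rangle^l\langle Y-Y'\rangle^{-\infty})$, and Schur's lemma gives $\|\Op_1(f)v\|_*\le C\|v\|_{*,l}$. Splitting the integral at $\langle Y\rangle=h^{-\epsilon}$, we obtain
\begin{equation}\label{sym}
\|\Op_1(f)v\|_*\le Ch^{-l\epsilon}\|v\|_*+C\kappa\|v\|,\qquad f\in S(\langle Y\rangle^l),\quad l=1,2 .
\end{equation}

For $\rho=(x,\xi)$, define the unitary operator
\[
\mathcal T_\rho u(y)=h^{n/4}e^{-i\xi\cdot y/\sqrt h}u(x+\sqrt h\,y).
\]
It satisfies $\mathcal T_\rho\Op(f)\mathcal T_\rho^{-1}=\Op_1(f(\rho+\sqrt h\,Y))$. A change of variables gives
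\begin{equation}\label{hus}
\|\mathcal T_\rho u\|_*^2=\int\omega\Big(\frac{\rho'-\rho}{\sqrt h}\Big)^2d\nu_u(\rho'),\qquad d\nu_u=\frac{|(\mathcal T_{\rho'}u|\phi_0)|^2}{(2\pi h)^n}\,d\rho' .
\end{equation}
The Husimi measure $\nu_u$ has mass $\|u\|^2$, and $\int\psi\,d\nu_u=(\Op(\psi)u|u)+\OO(h)\|u\|^2$ for $\psi\in C_0^\infty$.

We now work in the patch $X_j$, and identify $L^2(X_j)$ isometrically with a subspace of $L^2(\R^n)$. Let $\Pi_j$ be a compactly microlocalized pseudodifferential operator, compactly supported in $X_j$ and microlocally equal to $1$ near $\overline{O_j'}$. Put $T_\rho=\mathcal T_\rho\Pi_j$. For $\psi\in C_0^\infty(O_j')$ and curves $\gamma$ in $\Omega$ meeting $O_j$, (\ref{hus}) gives
\begin{gather}
h^{-n}\int\psi(\rho)\|T_\rho u\|_*^2\,d\rho=(\Op(\psi)u|u)+\OO(\sqrt h)\|u\|^2,\label{res}\\
h^{-n}\int\|T_\rho u\|_*^2\,d\rho\le C\|u\|^2,\qquad h^{-1/2}\int\|T_{\gamma(t)}u\|_*^2\,dt\le C\|u\|^2.\label{tr}
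\end{gather}

\begin{prop}\label{ode}
Let $u\in\mathcal D(P)$ and $f=(P-z)u$. Let $\gamma(t)=(x(t),\xi(t))$ be a curve in $\Omega$ meeting $O_j$. Choose a real function $\Theta$ with $\Theta'=\xi\cdot x'-\Im(q(p-z))(\gamma)$, and put
\[
v(t)=e^{-i\Theta(t)/h}T_{\gamma(t)}u,\qquad g(t)=e^{-i\Theta(t)/h}T_{\gamma(t)}f .
\]
Then, with all symbols evaluated at $\gamma(t)$,
\begin{align}
|p-z|\,\|v\|_*&\le\|g\|_*+C_3r\|v\|_*+C_3\kappa\|u\|,\label{ell}\\
\|hv'+Wv-qg\|_*&\le C_3(r\sqrt a+r|b|+r^2)\|v\|_*+C_3\kappa\|u\|.\label{tra}
\end{align}
\end{prop}

\begin{proof}
Let $P_j$ have a Weyl symbol with an asymptotic expansion in $S(1)$, and agree with $P$ microlocally near $\overline{O_j'}$. Then $(P_j-z)\Pi_ju=\Pi_jf+R_ju$, where $R_j=P_j\Pi_j-\Pi_jP$ is uniformly bounded. We have $R_j=\Op(1-\psi)R_j+\OO(h^\infty)$ for some $\psi\in C_0^\infty$ equal to $1$ near $\overline{O_j'}$. For $\rho\in O_j'$, the symbol $(1-\psi)(\rho+\sqrt h\,Y)$ belongs to $h^{M/2}S(\langle Y\rangle^M)$. Hence $\|\mathcal T_\rho R_ju\|_*\le C\kappa\|u\|$.

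Taylor expansion of the symbol of $P_j$ at $\gamma(t)$ now gives, with a remainder measured in $\|\cdot\|_*$,
\begin{equation}\label{tay}
g=(p-z)v+\sqrt h\Op_1(dp\cdot Y)v+h\Op_1(c_t)v+\OO(\kappa\|u\|).
\end{equation}
Here $c_t$ is bounded in $S(\langle Y\rangle^2)$. Together with (\ref{sym}), this proves (\ref{ell}).

Linear symbols act boundedly from $L^2$ to its completion for $\|\cdot\|_*$, so $v$ is $C^1$ in that space. Differentiating $\mathcal T_{\gamma(t)}$ and using $x'=\partial_\xi b$, $\xi'=-\partial_xb$, we find
\[
hv'=i\Im(q(p-z))v+i\sqrt h\Op_1(db\cdot Y)v .
\]
Subtract this from $q$ times (\ref{tay}):
\[
qg-hv'-Wv=\sqrt h\Op_1\big((q\,dp-i\,db)\cdot Y\big)v+hq\Op_1(c_t)v+\OO(\kappa\|u\|).
\]
By (\ref{unif}), $q\,dp-i\,db=da-(p-\zeta)dq=\OO(\sqrt a+|b|)$. So (\ref{sym}) gives (\ref{tra}).
\end{proof}

\section{The norm of the resolvent}\label{re}

We use two standard consequences of ellipticity away from $K$; see \cite{Zw} and \cite[Section 4]{Sj}. For $z$ near $z_0$ and small $h$, the operator $P-z:\mathcal D(P)\to L^2$ is Fredholm of index $0$. Moreover, if $\chi_1\in C_0^\infty$ equals $1$ near $K$ and $z$ is close enough to $z_0$, then
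\begin{equation}\label{out}
\|(1-\Op(\chi_1))u\|\le C\|(P-z)u\|+\OO(h^\infty)\|u\|,
\end{equation}
and likewise for the adjoint.

For $f=(P-z)u$ and $\rho\in O_j'$ we write
\[
U(\rho)=\|T_\rho u\|_*,\qquad F(\rho)=\|T_\rho f\|_*+C_3\kappa\|u\| .
\]
Along the curves of Proposition \ref{ode}, (\ref{ell}) gives
\begin{equation}\label{cut}
|d\chi|\,U\le CF .
\end{equation}

\begin{prop}\label{upper}
In the region (\ref{range}), $P-z$ is invertible for small $h$, and
\[
\|(P-z)^{-1}\|\le(1+Ch^\delta)\N+Ch^{-1/2}.
\]
\end{prop}

\begin{proof}
We write $\N_1$ for any quantity of the form $(1+Ch^\delta)\N+Ch^{-1/2}$. Choose $0\le\psi_j\in C_0^\infty(O_j)$ with $\sum\psi_j^2\le1$, and with equality on $\operatorname{supp}\chi$. Let $\gamma:I\to\{\chi>0\}$ be a maximal curve in that open set, meeting $O_j$. We claim that
\begin{equation}\label{line}
\|\psi_j\chi U\|_{L^2(I)}\le\N_1\|(\psi_j+C\tau)F\|_{L^2(I)} .
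\end{equation}

The function $b$ is constant on $\gamma$. If $|b|\ge3C_3r$, then $|p-z|\ge|b|-\alpha\ge2C_3r$. In this case (\ref{ell}) gives $U\le F/(C_3r)$, and (\ref{line}) follows.

Suppose that $|b|<3C_3r$. Since $|db|\ge1/C$ and $\operatorname{supp}\chi\Subset\Omega$, there is a curve $\gamma_0:I\to\Omega\cap b^{-1}(0)$ with $|\gamma-\gamma_0|\le Cr$. By (\ref{unif}), both $|W(\gamma)-W(\gamma_0)|$ and the coefficient of $\|v\|_*$ in (\ref{tra}) are $\OO(r\sqrt{a(\gamma_0)}+r^2)$. Let $E$ be as in Lemma \ref{ker} for $\gamma_0$, with $C_2$ large. The function $\chi U$ is Lipschitz along $\gamma$, and (\ref{tra}), (\ref{cut}) give
\[
h(\chi U)'+(W(\gamma_0)-E)\chi U\le(1+Ch)F\quad\text{almost everywhere}.
\]
As $\chi U$ vanishes at the initial point of $I$,
\begin{equation}\label{dom}
\chi U\le(1+Ch)\,\V[W\circ\gamma_0-E]F .
\end{equation}
Multiply by $\psi_j$ and apply Lemma \ref{ker}. For $|t-s|\le\tau$ we have $\psi_j(\gamma(t))\le\psi_j(\gamma(s))+C\tau$. Hence
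\[
\psi_j\chi U\le(1+Ch^\delta)\,\V[W\circ\gamma_0]\big((\psi_j+C\tau)F\big)+\OO(h^\infty)\|F\|_{L^2(I)},
\]
which proves (\ref{line}).

Let $\Omega_j\subset O_j'$ be the union of these curves, and let $I_\rho$ be the interval of the one with $\gamma(0)=\rho$. For every measurable $\Psi\ge0$,
\[
\int_{\Omega_j}\Psi\,d\rho=\int_{\Omega_j}\frac1{|I_\rho|}\int_{I_\rho}\Psi(\exp tH_b(\rho))\,dt\,d\rho ,
\]
because $(\rho,t)\mapsto(\exp tH_b(\rho),-t)$ preserves $d\rho\,dt$ and $|I_\rho|$. Thus (\ref{line}) also holds with $L^2(\Omega_j)$ in place of $L^2(I)$. We square it, multiply by $h^{-n}$ and sum over $j$. By (\ref{res}), (\ref{tr}) and $\|\Op(\sum\psi_j^2)\|\le1+C\sqrt h$, we get
\[
\Re(\Op(\chi^2)u|u)-C\sqrt h\|u\|^2\le\N_1^2\big((1+Ch^\delta)\|f\|+Ch^{-n/2}\kappa\|u\|\big)^2 .
\]
By (\ref{out}), the left side is at least $(1-C\sqrt h)\|u\|^2-C\|f\|\|u\|$. By (\ref{kappa}), $\N_1h^{-n/2}\kappa=\OO(h)$. It follows that $\|u\|\le\N_1\|f\|$. So $P-z$ is injective, and it is bijective since its index is $0$.
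\end{proof}

\begin{prop}\label{lower}
Let $\gamma:I\to\Omega\cap b^{-1}(0)$ be a maximal curve, and put $\N_\gamma=\|\V[W\circ\gamma]\|$. Then, uniformly in $\gamma$,
\[
\|(P-z)^{-1}\|\ge(1-Ch^\delta)\N_\gamma-Ch^{-1/2}.
\]
\end{prop}

\begin{proof}
We may assume $\N_\gamma\ge h^{-1/2}$. Fix $j$ such that $\gamma$ meets $O_j$. Write $\V=\V[W\circ\gamma]$ and
\[
\nu=\alpha+\N_\gamma^{-1},\qquad \eta=h^\delta+\nu h^{-1/2}+\nu^{1/4}.
\]
We have $\N_\gamma^{3/4}\le h^\delta\N_\gamma+h^{-3\delta}$ and $3\delta<1/2$. With (\ref{small}), this gives
\begin{equation}\label{eta}
\eta\,\N_\gamma\le C(h^\delta\N_\gamma+h^{-1/2}).
\end{equation}

\emph{Step 1: the extremal function varies slowly on the scale $\sqrt h$.}
Since $\V$ is compact and real, there is a real $\varphi$ with $\|\varphi\|=1$ and $\V^*\V\varphi=\N_\gamma^2\varphi$. It is smooth on $\overline I$, vanishes at the right end point, and satisfies $(-h\partial_t+W)\varphi=\N_\gamma^{-2}\V\varphi$. Thus $\|-h\varphi'+a\varphi\|\le\nu$.

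We first take the scalar product of $-h\varphi'+a\varphi$ with $\varphi$, and then expand its squared norm. In both integrations by parts the boundary term has the favorable sign, and we obtain
\[
\int a\varphi^2\le\nu,\qquad \|h\varphi'\|^2+\|a\varphi\|^2\le\nu^2+h\int|a'|\varphi^2\le\nu^2+Ch\sqrt\nu .
\]
On $\gamma$ we have $a=|p-\zeta|$, which is $\ge1/C$ where $\chi\ne1$. Therefore
\begin{equation}\label{slow}
\sqrt h\|\varphi'\|+\|(1-\chi)\varphi\|\le C\eta .
\end{equation}

\emph{Step 2: superposition of coherent states.}
Put
\[
e_t=e^{i\Theta(t)/h}T_{\gamma(t)}^*\phi_0,\qquad \beta(t)=\frac{|\gamma'(t)|^{1/2}}{(4\pi h)^{1/4}},\qquad \Phi\psi=\int_I\beta(t)\psi(t)e_t\,dt .
\]
A Gaussian integration shows that, modulo $\OO(h^\infty)$,
\[
(e_s|e_t)=\exp\Big(-\frac{|\gamma(t)-\gamma(s)|^2}{4h}+\frac ih\Big[\frac{\xi(t)+\xi(s)}2\cdot(x(t)-x(s))-\Theta(t)+\Theta(s)\Big]\Big).
\]
Since $b=0$ on $\gamma$, the square bracket is $\OO(|t-s|^3+\alpha|t-s|)$. By (\ref{small}), the kernel of $\Phi^*\Phi$ is then
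\[
\beta(t)^2e^{-|\gamma'(t)|^2(t-s)^2/4h}+\OO(h^{\delta-1/2})e^{-(t-s)^2/Ch}+\OO(h^\infty).
\]
The first term has integral $1$ over $s\in\R$. The full kernel is Hermitian, so Schur's lemma gives $\|\Phi\|\le1+Ch^\delta$. For $\psi\in H^1(\R)$ supported in $I$, the inequality $\|\psi(\cdot+s)-\psi\|\le|s|\,\|\psi'\|$ also gives
\[
\|\Phi^*\Phi\psi-\psi\|\le C(h^\delta\|\psi\|+\sqrt h\|\psi'\|).
\]
We take $f=\Phi(\overline q\chi\varphi)$. By (\ref{slow}),
\begin{equation}\label{f}
\|f\|\le1+Ch^\delta,\qquad \|\chi q\,\Phi^*f-\varphi\|\le C\eta .
\end{equation}

\emph{Step 3: testing the resolvent.}
Let $u=(P-z)^{-1}f$. By Proposition \ref{upper} and (\ref{kappa}), $\kappa\|u\|\le Ch^2$. So $h^{-1/4}\|F\|_{L^2(I)}\le C$ by (\ref{tr}).

Put $y=\chi\Phi^*u=\chi\beta\,(v|\phi_0)$, with $v$ as in Proposition \ref{ode}. From (\ref{tra}), (\ref{cut}) and $\beta'=\OO(\beta)$ we get
\[
hy'+Wy=\chi q\,\Phi^*f+\mathcal R,\qquad |\mathcal R|\le Ch^{-1/4}(E\chi U+hF+h^2).
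\]
The inequality (\ref{dom}) holds on $I$ with $\gamma_0=\gamma$, by the same proof. Moreover
\[
\V[W]\,E\,\V[W-E]=\V[W-E]-\V[W],
\]
and this operator has norm $\OO(h^\delta\N_\gamma)$ by Lemma \ref{ker}. Since the kernels are non-negative, we conclude that $\|\V\mathcal R\|\le Ch^\delta\N_\gamma$.

As $y$ vanishes at the initial point, (\ref{f}) gives $\|y-\V\varphi\|\le C\eta\N_\gamma$. Hence
\[
(1+Ch^\delta)\|u\|\ge\|y\|\ge\N_\gamma-C\eta\N_\gamma ,
\]
and the result follows from (\ref{eta}) and (\ref{f}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The norm $\N_\gamma$ increases with the interval, so the two propositions give (\ref{main}).

If $\zeta\in\Sigma$, then $\zeta=p(\rho)$ for some $\rho$ with $\chi(\rho)=1$. On the curve with $\gamma(0)=\rho$ we have $b=0$ and $W\le Ct^2+\alpha$. Thus $G(t,s)\ge1/(Ch)$ for $0<s<t<h^{1/3}/\lambda$, and $\N\ge h^{-2/3}/(C\lambda)$. By (\ref{small}), $h^{-1/2}=\OO(h^\delta\N)$.
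\end{proof}

For the rest of this section $\zeta=z_0$. The last argument, applied at a point of $K_k$ on an interval of length $h^{1/(k+1)}/\lambda$, gives
\begin{equation}\label{Nlow}
\N\ge h^{-\frac k{k+1}}/(C\lambda),\qquad\text{and so}\quad\tau^{-k}=o(\N).
\end{equation}
Denote by $\mathcal M(\rho)$ the expression under the supremum in Theorem \ref{T2}. By scaling, it is the norm of $\V[W(\rho)+c(\rho)t^k]$ on $L^2(\R)$.

\begin{lemma}\label{mod}
Let $\gamma:I\to\Omega\cap b^{-1}(0)$ be a curve with $\gamma(0)=\rho$ and $[-\tau,\tau]\subset I$. Assume that $c(\rho)\ge1/C$ and $H_b^ja(\rho)=0$ for $0<j<k$. If $\Omega$ is small enough, then
\[
\N_\gamma=(1+o(1))\mathcal M(\rho)+\OO(\tau^{-k}).
\]
\end{lemma}

\begin{proof}
We have $W(\gamma(t))=W(\rho)+c(\rho)t^k+\OO(|t|^{k+1}+\alpha|t|)$, and $\tau^{k+2}+\alpha\tau^2=o(h)$. So the ratio of the two kernels is $1+o(1)$ for $-\tau\le s<t\le\tau$.

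As $I$ is short, both potentials are at least $t^k/C-\alpha$, and $\alpha=o(\tau^k)$. If $\max(|s|,|t|)>\tau$, both kernels are therefore at most $h^{-1}e^{-\tau^k(t-s)/Ch}$. These parts have norm $\OO(\tau^{-k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $k=2$. We may assume that $c\ge1/C$ on $\Omega$. Put $c_0=\min_{\partial\Omega}|p-z_0|>0$. On a maximal curve in $\Omega\cap b^{-1}(0)$, the function $a$ is strictly convex, and it is at least $c_0$ at both ends.

If $\inf_\gamma a\le c_0/2$, the minimum is attained at a point of $\Gamma$ at distance $\ge1/C$ from the ends, and Lemma \ref{mod} applies. Every point of $\Gamma$ with $a\le c_0/2$ arises in this way. The other curves, and the other points of $\Gamma$, contribute $\OO(1)$. We conclude by (\ref{Nlow}).

Let $n=1$. Then $b^{-1}(0)$ is one-dimensional, and $K$ is finite by Lemma \ref{br}. A maximal curve that misses $K$ has $a\ge1/C$ and contributes $\OO(1)$. On a curve through a point with $k(\rho)=j<k$, (\ref{ft}) holds with $j$ in place of $k$, and $\alpha\le h^{j/(j+1)}$. Schur's lemma then gives $\N_\gamma=\OO(h^{-j/(j+1)})=o(\N)$. Lemma \ref{mod} covers the remaining curves.
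\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (\ref{low}), apply Lemma \ref{mod} at a point of $K_k$ with $\mu\ge0$ where the maximum defining $\ell(z)$ is attained. Then use (\ref{Nlow}) and (\ref{Ak}).

For (\ref{up}) we need an inequality for polynomials. A non-negative polynomial $Q$ of degree $k$ with leading coefficient $c$ has the form $c|Q_1|^2$, with $Q_1$ monic of degree $k/2$. Among monic polynomials of that degree, a multiple of the Legendre polynomial has the least $L^2$ norm. On $[0,1]$, the Legendre polynomial of degree $k/2$ has leading coefficient $\binom k{k/2}$ and squared norm $1/(k+1)$. Therefore
\begin{equation}\label{leg}
\int_0^LQ\ge\frac{cL^{k+1}}{(k+1)B_k^k},\qquad \mu L-\int_0^LQ\le B_k\frac k{k+1}\frac{\mu_+^{(k+1)/k}}{c^{1/k}} .
\end{equation}
The second inequality follows from the first by maximizing over $L$.

We claim that for small $\alpha=|z-z_0|$, every curve $\gamma:[0,L]\to\Omega\cap b^{-1}(0)$ satisfies
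\begin{equation}\label{act}
-\int_0^LW\le B_k\ell(z)+\varepsilon\alpha^{\frac{k+1}k}.
\end{equation}
This is clear for $\alpha=0$. Suppose that it fails along a sequence with $0<\alpha\to0$. By (\ref{ft}),
\begin{equation}\label{crude}
-\int_0^LW\le\alpha L-L^{k+1}/C ,
\end{equation}
so $L'=\alpha^{-1/k}L$ stays in $[\varepsilon,C]$. Passing to a subsequence, we may assume that $L'\to L_0$, $\gamma(0)\to\rho\in\overline\Omega$ and $(z-z_0)/\alpha\to z'$.

Consider the functions $t\mapsto\alpha^{-1}a(\exp(\alpha^{1/k}tH_b)\gamma(0))$. On each compact subset of $\R$ they are eventually non-negative, and they differ from their Taylor polynomials of degree $k$ by $\OO(\alpha^{1/k})$. Their integrals over $[0,L']$ are at most $L'$, since $\int_0^LW<0$. So the Taylor coefficients $\alpha^{j/k-1}H_b^ja(\gamma(0))/j!$, $j\le k$, are bounded.

It follows that $\rho\in K_k$, and that a subsequence converges to a non-negative polynomial $Q$ with leading term $c(\rho)t^k$. Dividing the negation of (\ref{act}) by $\alpha^{(k+1)/k}$ and passing to the limit, we get
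\[
\Re(q(\rho)z')L_0-\int_0^{L_0}Q\ge B_k\ell(z_0+z')+\varepsilon .
\]
This contradicts (\ref{leg}), and (\ref{act}) is proved.

We may assume $\varepsilon<1$. Add $1-\varepsilon$ times (\ref{act}) to $\varepsilon$ times (\ref{crude}). This gives
\[
G(t,s)\le\frac1h\exp\frac1h\Big(B_k\ell(z)+C\varepsilon\alpha^{\frac{k+1}k}-\frac\varepsilon C(t-s)^{k+1}\Big).
\]
Schur's lemma and Theorem \ref{T1} yield (\ref{up}), after renaming $\varepsilon$.

The constant $2$ is optimal by Theorem \ref{T2} and (\ref{Ak}), applied to $p=i\xi+x^k$. The optimality of $B_k$ is proved in Section \ref{ex}.
\end{proof}

\section{Beyond the logarithmic region}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $R_0$ with $\operatorname{supp}\chi\subset\{|\rho|<R_0\}$, and a point $\rho_1$ with $|\rho_1|>3R_0$. Let $B=\{|\rho-\rho_1|\le2R_0\}$.

For $g\in\mathcal F$, neither $p$ nor $p+g$ takes values near $z_0$ on $B$. So their ranges coincide near $z_0$, and (\ref{H}), $K$ and $k$ are unchanged. The ellipticity assumption holds with any $z_1$ outside the closure of the range of $p+g$.

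\emph{Step 1: creating one eigenvalue.}
Fix $L\ge2$. We show that there is a constant $C_1$ such that, for all small $h$, some $z$ with $|z-z_0|=C_1(h\lambda)^{k/(k+1)}$ is an eigenvalue of $P+\Op(g_h)$, where
\begin{equation}\label{gh}
\operatorname{supp}g_h\subset B,\qquad \|g_h\|_{C^l}\le C_lh^{L-l},\qquad \|\Op(g_h)\|\le Ch^L .
\end{equation}
Take $z-z_0$ in the direction $\overline{q(\rho)}$, with $\rho\in K_k$. For $C_1$ large, Theorem \ref{T3} shows that $R=(P-z)^{-1}$ is polynomially bounded and $\|R\|\ge h^{-2L}$.

By (\ref{out}), $(1-\Op(\chi))R$ and $R(1-\Op(\chi))$ are $\OO(1)$. So there are unit vectors $f_0,u_0$ such that $f=\Op(\chi)f_0$ and $u=\Op(\chi)u_0$ satisfy $|(Rf|u)|\ge h^{-2L}/2$.

Let $e=\mathcal T_{2\rho_1}^{-1}\phi_0$. Since $\Op(\chi)e=\OO(h^\infty)$, both $Re$ and $R^*e$ are $\OO(1)$. Also
\[
1=((P-z)e|R^*e)=(p(2\rho_1)-z)(Re|e)+\OO(\sqrt h),
\]
so $|(Re|e)|\ge1/C$. Define $Qv=(v|u)e+(v|e)f$. The non-zero eigenvalues of $QR$ are those of the matrix
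\[
\begin{pmatrix}(Re|u)&(Rf|u)\\(Re|e)&(Rf|e)\end{pmatrix}.
\]
Its diagonal entries are $\OO(1)$, so its determinant has modulus at least $h^{-2L}/C$. Hence $QR$ has an eigenvalue $\nu_0$ with $|\nu_0|\ge h^{-L}/C$.

The Weyl symbol of $v\mapsto(v|u)e$ at $\rho=(x,\xi)$ is
\[
2^n(\Op(\chi)e^\rho|u_0),\qquad e^\rho(y)=e^{2i(y-x)\cdot\xi/h}e(2x-y).
\]
Up to a phase, $e^\rho$ is the coherent state centered at $2(\rho-\rho_1)$. So the derivatives of order $l$ of this symbol are $\OO(h^{-l})$ on $B$, and they are $\OO(h^\infty\langle\rho\rangle^{-\infty})$ for $|\rho-\rho_1|\ge R_0$. The other term of $Q$ is the adjoint of an operator of the same kind. Cutting off the symbol of $Q$, we obtain $\widetilde g$ supported in $B$, with $\|\widetilde g\|_{C^l}=\OO(h^{-l})$ and $\Op(\widetilde g)=Q+\OO(h^\infty)$.

One of the circles of radius $1$ or $3$ about $\nu_0$ stays at distance $\ge1$ from the spectrum of $QR$. On that circle the resolvent of $QR$ is polynomially bounded, by Cramer's rule for the matrix above. So the compact operator $\Op(\widetilde g)R=QR+\OO(h^\infty)$ has an eigenvalue $\nu$ inside the circle. If $v$ is a corresponding eigenvector, then $(P-z-\nu^{-1}\Op(\widetilde g))Rv=0$. Thus $g_h=-\widetilde g/\nu$ has the required properties.

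The eigenvalue $z$ is isolated and of finite multiplicity. Indeed, $1+\Op(g_h)(P-z')^{-1}$ is an analytic Fredholm family for $|z'-z_0|<2|z-z_0|$, and it is invertible at $z'=z_0$ by (\ref{up}) and (\ref{gh}).

\emph{Step 2: Baire's theorem.}
Let $\mathcal F_j$ be the set of $g\in\mathcal F$ such that, for some $h<1/j$, the operator $P+\Op(g)$ has an isolated eigenvalue of finite multiplicity in (\ref{big}). Such eigenvalues are stable under small bounded perturbations, so $\mathcal F_j$ is open.

Given $g\in\mathcal F$ and $l$, apply Step 1 to $P+\Op(g)$ with $L=l+2$. For small $h$ we have $C_1<C_1(h)$, so $g+g_h\in\mathcal F_j$, and $g_h\to0$ in $C^l$. Hence $\mathcal F_j$ is dense. Since $\mathcal F$ is open in a Fr\'echet space, $\bigcap_j\mathcal F_j$ is a dense $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $\lambda=h^{-\sigma}$. Choose $0<\theta<1/s$ and $\epsilon$ with $\epsilon\theta>\sigma$ and $\delta+\epsilon+2\sigma<\frac1{2k+2}$. Then (\ref{small}) holds, and the proof of Lemma \ref{ker} is unchanged. In particular $\N\le Ch^{-1}e^{C\lambda}$, so $\kappa=\exp(-h^{-\epsilon\theta}/2)$ satisfies (\ref{kappa}).

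Take $\Pi_j=1$ and $P_j=P$, so that $R_j=0$. Let $\omega$ be the normalized multiple of $e^{-\langle Y\rangle^\theta}$. The proof of Proposition \ref{ode} uses (\ref{sym}) only for linear symbols and for $c_t$. These satisfy $|\nabla^jf|\le C^{1+j}j!^s\langle Y\rangle^l$.

For such $f$, the derivatives of order $j$ of (\ref{gab}) have $L^1$ norm at most $C^{1+j}j!^s\langle Y+Y'\rangle^l$. Optimizing over $j$, we get
\[
|(\Op_1(f)\phi_{Y'}|\phi_Y)|\le C\langle Y'\rangle^le^{-|Y-Y'|^{1/s}/C}.
\]
Since $\omega(Y)\le e^{|Y-Y'|^\theta}\omega(Y')$, Schur's lemma again gives $\|\Op_1(f)v\|_*\le C\|v\|_{*,l}$. Also $\langle Y\rangle^2\omega(Y)\le C\kappa$ for $\langle Y\rangle\ge h^{-\epsilon}$. So (\ref{sym}) holds for these symbols, and Proposition \ref{ode} follows. The bound $|(v|\phi_0)|\le C\|v\|_*$ and the relations (\ref{res}), (\ref{tr}) hold as before.

The proof of Theorem \ref{T1} in Section \ref{re} uses $\lambda,\kappa,\omega$ only through the statements just verified, so it applies.
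\end{proof}

\section{Examples}\label{ex}

We first complete the proof of Theorem \ref{T3} by showing that $B_k$ is optimal. Let $t_1,\dots,t_{k/2}$ be the zeros of the Legendre polynomial of degree $k/2$ on $[0,1]$. On $T^*\R^2$ consider
\[
p=i\xi_1+\xi_2^2+\prod_{j=1}^{k/2}(x_1-t_jx_2)^2+\vartheta(x_2).
\]
Here $\vartheta\ge0$ is smooth, vanishes for $|x_2|\le1$, and equals $x_2^k$ for $|x_2|\ge2$. Our assumptions hold with $m=\langle\xi_1\rangle+\xi_2^2+|x|^k$, $z_1=-1$ and $z_0=0$. We have $q=1$, $b=\xi_1$ and $c=1$, so $\ell(z)=\frac k{k+1}z^{(k+1)/k}$ for $z>0$.

Let $z=C_1(h\ln\frac1h)^{k/(k+1)}$ and $L=B_kz^{1/k}$. On the curve $x=(t,L)$, $\xi=0$, $0\le t\le L$, equality holds in (\ref{leg}). Thus $-\int_0^LW=B_k\ell(z)$, and $|W|\le Cz$ along the curve. So $G(t,s)\ge(Ch)^{-1}e^{B_k\ell(z)/h}$ for $0\le s\le h/z$ and $L-h/z\le t\le L$. This gives $\N\ge(Cz)^{-1}e^{B_k\ell(z)/h}$. Together with Theorem \ref{T1} and (\ref{up}), we obtain
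\[
\ln\big(h^{\frac k{k+1}}\|(P-z)^{-1}\|\big)=(B_k+o(1))\,\ell(z)/h .
\]
Hence $B_k$ cannot be decreased in (\ref{up}).

\medskip
Next let $P=-h^2\Delta+iV$ on a compact Riemannian manifold of any dimension, with $V$ smooth and real. Let $E_0\in V(X)$ be a regular value, and put $z_0=iE_0$ and $J=\min_{V=E_0}|dV|$. Here $q=1$, $a=|\xi|^2$, $b=V-E_0$ and $k=2$. Also
\[
c=|dV|^2,\qquad \Gamma=\{(x,\xi)\in\Omega;\ V(x)=E_0,\ \xi\perp dV(x)\}.
\]
The norm of $\V[|\xi|^2-\Re z+ct^2]$ decreases when $|\xi|$ or $c$ increases. Theorem \ref{T2} therefore gives
\[
\|(-h^2\Delta+iV-z)^{-1}\|=(1+o(1))\,(Jh)^{-2/3}A_2\big((Jh)^{-2/3}\Re z\big)
\]
for $|z-iE_0|\le C_1(h\ln\frac1h)^{2/3}$. If in addition $h^{-2/3}\Re z\to+\infty$, then (\ref{Ak}) turns this into
\[
\|(-h^2\Delta+iV-z)^{-1}\|\sim\sqrt{\frac\pi{2Jh}}\;(\Re z)^{-1/4}\exp\frac{4(\Re z)^{3/2}}{3Jh}.
\]

\end{document}
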